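\documentclass[12pt]{article}

\title{Unimodularity under twisting of finite-dimensional Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb, amsthm, amsfonts, amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}

\newcommand{\cop}{\mathrm{cop}}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that Drinfeld twisting does not preserve the two-sidedness of integrals. Over every field, and for every $m\geq 1$, there is a finite-dimensional Hopf algebra which is unimodular and has a unimodular dual, but which has a twist with a modular element of order $m$. We then determine exactly how the order of the modular element can change under twisting: the scaling constant is the only obstruction. We close with an involutory example in positive characteristic, where a symmetric algebra has a cocycle deformation which is not symmetric.
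\end{abstract}

\section{Introduction}

\noindent \textit{Twisting}, introduced by Drinfeld in \cite{Dri}, keeps the algebra structure of a Hopf algebra $H$ and conjugates its comultiplication by a suitable element $J\in H\otimes H$. The resulting Hopf algebra $H^J$ has the same monoidal category of modules as $H$. When $H$ is finite-dimensional, the duals of $H$ and $H^J$ are cocycle deformations of one another, and are connected by a bi-Galois object \cite{Sch}. A basic problem is to decide which properties of $H$ survive this operation.\\

\noindent Two of the first invariants of a finite-dimensional Hopf algebra measure the difference between left and right integrals. They are a character $\alpha$, for the integrals in $H$, and a group-like element $\delta$, for the integrals on $H$. One calls $H$ \textit{unimodular} if $\alpha$ is the counit. The dual $H^*$ is unimodular precisely when $\delta=1$. Since $\alpha$ only depends on the algebra and its counit, twisting leaves it alone. The element $\delta$ depends on the comultiplication.\\

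\noindent The closest earlier work is by Aljadeff, Etingof, Gelaki and Nikshych \cite{AEGN}. For unimodular $H$, they computed the integrals on $H^J$ from those on $H$, and deduced that the class of cosemisimple unimodular Hopf algebras is closed under twisting. All members of this class have $\delta=1$. Their theorem does not settle the corresponding question without cosemisimplicity, and we know of no answer to it in the literature:
\begin{quote}\textit{If $H$ and $H^*$ are both unimodular, is the dual of every twist of $H$ unimodular?}\end{quote}
Several neighbouring results are positive. The traces of the antipode and of its square are twist invariants \cite{KMN}. For complex Hopf algebras with the Chevalley property, so is the order of the antipode \cite{NN}, which is tied to $\alpha$ and $\delta$ by Radford's formula. De Commer \cite{DC} showed that a Galois object has the same scaling constant as its quantum group.\\

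\noindent We prove that the answer to the question is negative over every field, and we find the exact extent of the failure.\\

\noindent \textit{In the first part}, we follow $\alpha$ and $\delta$ through some standard constructions, of which the important one is the quotient by a group of central group-like elements. We also give a direct proof that the scaling constant $\alpha(\delta)$ is a twist invariant. This is a finite-dimensional counterpart of the result of \cite{DC} just mentioned, and we do not claim it as new.\\

\noindent \textit{In the second part}, we construct the counterexamples (Theorem \ref{main}). We glue a Drinfeld double to its co-opposite along their modular elements, so that these cancel. Twisting one of the two halves by its $R$-matrix undoes the cancellation. That an $R$-matrix is a twist is well known (see \cite{Maj}), and the effect resembles that of odd reflections of quantum supergroups, which were realized by twists in \cite{KT}. We then show that the orders of $\delta$ before and after twisting can be any two multiples of the order of the scaling constant (Theorem \ref{list}).\\

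\noindent \textit{In the third part}, we treat an example in characteristic $p$ in which all antipodes are involutions. It shows that cosemisimplicity in \cite{AEGN} can not be traded for a condition on the antipode. We do not address the other natural question left by \cite{AEGN}, namely whether cosemisimplicity is preserved when $H$ is not assumed unimodular.\\

\noindent \textit{The appendix} states the known results which we use. They are referred to as (A1) to (A7).\\

\noindent Our conventions are as follows. The ground field $k$ is arbitrary unless we say otherwise, and all Hopf algebras are finite-dimensional over $k$. We write $\Delta$, $\varepsilon$ and $S$ for the comultiplication, counit and antipode, $\iota$ for an identity map, and $\Delta(h)=h_{(1)}\otimes h_{(2)}$. The Hopf algebra $H^{\cop}$ is the algebra $H$ with the opposite comultiplication. A character is a unital algebra homomorphism $H\rightarrow k$, and its order is taken in the group of characters under convolution.

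\section{The modular structure}

\subsection*{\qquad \textit{Definitions}}

\noindent Let $H$ be a Hopf algebra. Up to scalars, there are a unique non-zero $\Lambda\in H$ and a unique non-zero $\varphi\in H^*$ such that
\[h\Lambda=\varepsilon(h)\Lambda,\qquad (\iota\otimes\varphi)\Delta(h)=\varphi(h)1\qquad\textrm{for all }h\in H.\]
The \textit{modular character} $\alpha$ and the \textit{modular element} $\delta$ are determined by
\[\Lambda h=\alpha(h)\Lambda,\qquad (\varphi\otimes\iota)\Delta(h)=\varphi(h)\delta\qquad\textrm{for all }h\in H.\]
The element $\delta$ is group-like. The \textit{scaling constant} of $H$ is $\tau=\alpha(\delta)$. We add the Hopf algebra as a subscript when several are involved.

\begin{Def} A Hopf algebra $H$ is \emph{bi-unimodular} if $\alpha=\varepsilon$ and $\delta=1$.\end{Def}

\noindent A \textit{twist} for $H$ is an invertible $J\in H\otimes H$ with $(\varepsilon\otimes\iota)(J)=(\iota\otimes\varepsilon)(J)=1$ and
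\[(J\otimes 1)(\Delta\otimes\iota)(J)=(1\otimes J)(\iota\otimes\Delta)(J).\]
The Hopf algebra $H^J$, which we also call a twist of $H$, has the algebra structure and counit of $H$ and the comultiplication $h\mapsto J\Delta(h)J^{-1}$. We denote its modular element by $\delta_J$.\\

\noindent The Hopf algebras $H$ and $H^J$ share $\Lambda$, and hence $\alpha$. They also have the same group of characters, because $(\beta\otimes\gamma)(J\Delta(h)J^{-1})=(\beta\otimes\gamma)\Delta(h)$ for characters $\beta$ and $\gamma$. In particular the order of $\alpha$ is the same for both.

\subsection*{\qquad \textit{Products, duals and doubles}}

\begin{Lem}\label{standard} Let $H$ and $K$ be Hopf algebras.
\begin{enumerate}
\item[i)] $H^{\cop}$ has modular character $\alpha_H$ and modular element $\delta_H^{-1}$.
\item[ii)] $H\otimes K$ has modular character $\alpha_H\otimes\alpha_K$ and modular element $\delta_H\otimes\delta_K$.
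\item[iii)] $H^*$ has modular element $\alpha_H$, and its modular character is evaluation at $\delta_H$.
\item[iv)] The Drinfeld double $D(H)$ has modular element $\alpha_H^{-1}\otimes\delta_H$. Its order is the least common multiple of the orders of $\alpha_H$ and $\delta_H$.
\end{enumerate}\end{Lem}

\begin{proof} For $i)$, the algebra and counit are unchanged, hence so is the modular character. Put $\psi=\varphi\circ S$. As $S$ reverses the comultiplication,
\begin{align*}
(\psi\otimes\iota)\Delta(h)&=S^{-1}\big((\iota\otimes\varphi)\Delta(S(h))\big)=\psi(h)1,\\
(\iota\otimes\psi)\Delta(h)&=S^{-1}\big((\varphi\otimes\iota)\Delta(S(h))\big)=\psi(h)\delta_H^{-1}.
\end{align*}
These are the two defining identities for $H^{\cop}$.\\

\noindent For $ii)$, use $\Lambda_H\otimes\Lambda_K$ and $\varphi_H\otimes\varphi_K$. For $iii)$, let $f\in H^*$. Then $f\varphi=f(1)\varphi$ and $\varphi f=f(\delta_H)\varphi$, which gives the modular character. The identities $f(h\Lambda)=f(\Lambda)\varepsilon(h)$ and $f(\Lambda h)=f(\Lambda)\alpha_H(h)$ show that evaluation at $\Lambda$ is left invariant, with modular element $\alpha_H$.\\

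\noindent For $iv)$, observe that $\varphi$ and $\delta$ are defined in terms of the coalgebra and the element $1$ alone. By (A5), these data are the same for $D(H)$ as for $H^{*\,\cop}\otimes H$. So the formula follows from the first three parts. Again by (A5), the $j$-th power of this element is $\alpha_H^{-j}\otimes\delta_H^j$, which gives its order.\end{proof}

\subsection*{\qquad \textit{Quotients by central group-like elements}}

\noindent Let $L$ be a Hopf algebra and $Z$ a group of group-like elements in the center of $L$. The group $Z$ is finite, because distinct group-like elements are linearly independent. The elements $z-1$ with $z\in Z$ generate a Hopf ideal $I$. We write $L/Z$ for the quotient $L/I$, and $\pi$ for the quotient map.

\begin{Lem}\label{quotient} The Hopf algebra $L/Z$ has dimension $\dim L/|Z|$. Moreover,
\begin{enumerate}
\item[i)] a group-like $y\in L$ satisfies $\pi(y)=1$ if and only if $y\in Z$,
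\item[ii)] $\alpha_{L/Z}\circ\pi=\alpha_L$,
\item[iii)] $\delta_{L/Z}=\pi(\delta_L)$.
\end{enumerate}\end{Lem}

\begin{proof} Put $s=\sum_{z\in Z}z$, a central element of $L$. On the group algebra $kZ$, multiplication by $s$ has the augmentation ideal as its kernel and the $Z$-invariant elements as its image. By (A2), $L$ is a free $kZ$-module. This gives the dimension of $L/Z$, as well as
\[I=\{h\in L\mid sh=0\},\qquad sL=\{h\in L\mid zh=h\textrm{ for all }z\in Z\}.\]
If $y$ is group-like and $\pi(y)=1$, then $sy=s$, and linear independence of group-like elements forces $y\in Z$. The converse is clear, so $i)$ holds.\\

\noindent Let $\Lambda$ and $\varphi$ be the integrals of $L$. Since $z\Lambda=\Lambda$ for $z\in Z$, we can write $\Lambda=s\Lambda'$, and then $\pi(\Lambda')\neq 0$. For $h\in L$, both $h\Lambda'-\varepsilon(h)\Lambda'$ and $\Lambda'h-\alpha_L(h)\Lambda'$ are annihilated by $s$, so they lie in $I$. Thus $\pi(\Lambda')$ is a non-zero left integral in $L/Z$, and $ii)$ follows.\\

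\noindent Finally, define $\bar\varphi(\pi(h))=\varphi(sh)$. This is well defined since $sI=0$, and non-zero since $\bar\varphi(\pi(\Lambda'))=\varphi(\Lambda)\neq0$ by (A1). From $\Delta(sh)=\sum_{z}zh_{(1)}\otimes zh_{(2)}$ and $\pi(z)=1$ we get
\begin{align*}
(\iota\otimes\bar\varphi)\Delta(\pi(h))&=(\pi\otimes\varphi)\Delta(sh)=\varphi(sh)1,\\
(\bar\varphi\otimes\iota)\Delta(\pi(h))&=(\varphi\otimes\pi)\Delta(sh)=\varphi(sh)\pi(\delta_L).
\end{align*}
This proves $iii)$.\end{proof}

\begin{Lem}\label{descent} If $J$ is a twist for $L$, then the elements of $Z$ are central and group-like in $L^J$. The element $\bar J=(\pi\otimes\pi)(J)$ is a twist for $L/Z$, and $(L/Z)^{\bar J}=L^J/Z$.\end{Lem}

\begin{proof} For $z\in Z$ we have $J(z\otimes z)J^{-1}=z\otimes z$, as $z$ is central. The twist identities for $\bar J$ are the images of those for $J$. Both Hopf algebras in the last statement are the algebra $L/I$ with the comultiplication $\pi(h)\mapsto(\pi\otimes\pi)(J\Delta(h)J^{-1})$.\end{proof}

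\subsection*{\qquad \textit{The scaling constant}}

\begin{Lem}\label{scale} For any Hopf algebra, $S^2(\Lambda)=\alpha(\delta)\Lambda$.\end{Lem}

\begin{proof} The element $S(\Lambda)$ is a right integral and $S^2(\Lambda)$ is a left integral, so the latter is a multiple of $\Lambda$. Using (A1) twice,
\[\varphi(S^2(\Lambda))=\varphi(S(\Lambda)\delta)=\varphi(S(\Lambda))=\varphi(\Lambda\delta)=\alpha(\delta)\varphi(\Lambda).\]
As $\varphi(\Lambda)\neq0$, the multiple is $\alpha(\delta)$.\end{proof}

\begin{Prop}\label{invariant} For every twist $J$ for $H$, we have $\alpha(\delta_J)=\alpha(\delta)$.\end{Prop}

\begin{proof} Let $Q$ be as in (A4), so that the antipode $S_J$ of $H^J$ satisfies
\[S_J^2(h)=QS(Q)^{-1}\,S^2(h)\,S(Q)Q^{-1}.\]
Put $h=\Lambda$, and apply the previous lemma to both $H$ and $H^J$. Since $\varepsilon(Q)=1$, we obtain
\[\alpha(\delta_J)=\alpha(\delta)\,\alpha(S(Q))\,\alpha(Q)^{-1}.\]
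For characters $\beta$ and $\gamma$, put $c(\beta,\gamma)=(\beta\otimes\gamma)(J)$. As $\beta\circ S=\beta^{-1}$, we have $\alpha(Q)=c(\alpha,\alpha^{-1})$ and $\alpha(S(Q))=c(\alpha^{-1},\alpha)$. Applying $\alpha\otimes\alpha^{-1}\otimes\alpha$ to the twist identity gives
\[c(\alpha,\alpha^{-1})\,c(\varepsilon,\alpha)=c(\alpha^{-1},\alpha)\,c(\alpha,\varepsilon).\]
Here $c(\varepsilon,\alpha)=c(\alpha,\varepsilon)=1$. Hence $\alpha(S(Q))=\alpha(Q)$.\end{proof}

\section{Twists which change the modular element}

\subsection*{\qquad \textit{Gluing along the modular element}}

\noindent Let $(D,R)$ be a unimodular quasitriangular Hopf algebra with $S^4=\iota$, and write $d$ for its modular element. By (A3), $d$ is central. Therefore $d\otimes d^{-1}$ generates a group $Z$ of central group-like elements, both in $D\otimes D^{\cop}$ and in $D\otimes D$. We put
\[H(D)=(D\otimes D^{\cop})/Z,\qquad K(D)=(D\otimes D)/Z.\]

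\begin{Prop}\label{glue} Suppose that $d$ has order $2m$. Then $H(D)$ is bi-unimodular, $K(D)$ is a twist of $H(D)$, and the modular element of $K(D)$ has order $m$.\end{Prop}

\begin{proof} By Lemma \ref{standard}, the Hopf algebra $D\otimes D^{\cop}$ is unimodular with modular element $d\otimes d^{-1}$. This element belongs to $Z$, so $H(D)$ is bi-unimodular by Lemma \ref{quotient}.\\

\noindent By (A4), $R$ is a twist for $D$ with $D^R=D^{\cop}$. Hence $R^{-1}=\sum_i r_i\otimes r_i'$ is a twist for $D^{\cop}$ which turns it into $D$. It follows that
\[J=\sum_i(1\otimes r_i)\otimes(1\otimes r_i')\]
is a twist for $D\otimes D^{\cop}$, with $(D\otimes D^{\cop})^J=D\otimes D$. Lemma \ref{descent} gives $H(D)^{\bar J}=K(D)$.\\

\noindent By Lemmas \ref{standard} and \ref{quotient}, the modular element of $K(D)$ is $\pi(d\otimes d)$. Its $j$-th power is $1$ exactly when $d^j\otimes d^j=d^i\otimes d^{-i}$ for some $i$. This happens if and only if $d^{2j}=1$, that is, if and only if $m$ divides $j$.\end{proof}

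\subsection*{\qquad \textit{Construction of the counterexamples}}

\noindent To supply $D$ we use a familiar family of pointed Hopf algebras, which includes those of Taft. Let $N\geq1$ and $\ell\geq2$ be integers and let $q\in k$ satisfy $q^N=1$. Assume that either $q$ is a primitive $\ell$-th root of unity, or $q=1$ and $\ell$ is the characteristic of $k$. The choice $\ell=2$, $q=-1$ with $N$ even is allowed over every field.

\begin{Def} The algebra $B(N,\ell,q)$ has generators $g$ and $x$ and relations
\[g^N=1,\qquad x^\ell=0,\qquad gx=qxg.\]
Its comultiplication is given by $\Delta(g)=g\otimes g$ and $\Delta(x)=x\otimes1+g\otimes x$.\end{Def}

\noindent This algebra is a crossed product of $k[x]/(x^\ell)$ with a cyclic group of order $N$. So the elements $g^ix^j$, with $i\in\mathbb{Z}/N$ and $0\leq j<\ell$, form a basis. The $q$-binomial formula gives $\Delta(x)^\ell=0$, so $\Delta$ is well defined. We obtain a Hopf algebra with $\varepsilon(g)=1$, $\varepsilon(x)=0$, $S(g)=g^{-1}$ and $S(x)=-g^{-1}x$.

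\begin{Lem}\label{rankone} In $B(N,\ell,q)$ we have
\[\delta=g^{1-\ell},\qquad \alpha(g)=q,\qquad \alpha(x)=0,\qquad S^2(x)=q^{-1}x.\]
In particular, $\alpha$ has the same order as $q$.\end{Lem}

\begin{proof} There are scalars $c_{j,r}$, with $c_{j,0}=c_{j,j}=1$, such that
\[\Delta(g^ix^j)=\sum_{r=0}^j c_{j,r}\;g^{i+r}x^{j-r}\otimes g^ix^r.\]
Let $\varphi$ be $1$ on $g^{1-\ell}x^{\ell-1}$ and $0$ on the other basis vectors. Under $\iota\otimes\varphi$, a term survives only if $r=j=\ell-1$ and $i=1-\ell$, and it then gives $1$. So $\varphi$ is left invariant. Under $\varphi\otimes\iota$, a term survives only if $r=0$, $j=\ell-1$ and $i=1-\ell$, and it then gives $g^{1-\ell}$.\\

\noindent The element $\Lambda=\sum_ig^ix^{\ell-1}$ satisfies $g\Lambda=\Lambda$ and $x\Lambda=0$. Further $\Lambda x=0$ and $\Lambda g=q^{1-\ell}\Lambda=q\Lambda$. Every character vanishes on the nilpotent element $x$, and $\alpha^j(g)=q^j$, which gives the order of $\alpha$. Finally, $S^2(x)=g^{-1}xg=q^{-1}x$.\end{proof}

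\begin{Theorem}\label{main} Let $k$ be any field and $m\geq1$. There is a bi-unimodular Hopf algebra $H_m$ over $k$, of dimension $128m^3$, with a twist $K_m=H_m^J$ whose modular element has order $m$. In particular, the dual of $K_m$ is not unimodular when $m>1$.

Both $H_m$ and $K_m$ are quasitriangular. If $k$ is algebraically closed, both are pointed.\end{Theorem}

\begin{proof} Let $B=B(2m,2,-1)$ and let $D$ be its Drinfeld double, of dimension $16m^2$. By (A5), $D$ is quasitriangular and unimodular. By Lemma \ref{rankone} we have $S^4=\iota$ on $B$, and hence on $B^{*\,\cop}$. These Hopf subalgebras generate $D$, and $S^4$ is multiplicative, so $S^4=\iota$ on $D$.\\

\noindent The same lemma shows that $\delta_B=g^{-1}$ has order $2m$ and that $\alpha_B^2=\varepsilon$. By Lemma \ref{standard}, the modular element of $D$ has order $2m$. So Proposition \ref{glue} applies to $H_m=H(D)$ and $K_m=K(D)$. Their dimension is $(16m^2)^2/2m=128m^3$. The statement on the dual follows from Lemma \ref{standard}~$iii)$.\\

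\noindent Quasitriangularity passes to co-opposites, tensor products and quotients. Suppose now that $k$ is algebraically closed. The element $x$ generates a nilpotent ideal of $B$ with commutative quotient. So all simple $B$-modules are one-dimensional, and $B^*$ is pointed. As $B$ is pointed too, and pointedness passes to co-opposites, tensor products and quotients of coalgebras, $H_m$ and $K_m$ are pointed.\end{proof}

\noindent Passing to duals, we obtain the same result in terms of Galois objects.

\begin{Cor} Over every field, and for every $m\geq 1$, there are Hopf algebras $A$ and $C$ connected by a bi-Galois object, such that $A$ is bi-unimodular and the modular character of $C$ has order $m$.\end{Cor}

\begin{proof} Take $A=H_m^*$ and $C=K_m^*$, and use (A4) and Lemma \ref{standard}~$iii)$.\end{proof}

\begin{Cor} Over every field, and for every $m\geq 1$, there is a bi-unimodular Drinfeld double with a twist whose modular element has order $m$.\end{Cor}

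\begin{proof} By (A5), $D(K_m)$ is isomorphic to a twist of $D(H_m)$, and both are unimodular. By Lemma \ref{standard}~$iv)$, their modular elements have orders $m$ and $1$ respectively.\end{proof}

\subsection*{\qquad \textit{The scaling constant is the only obstruction}}

\begin{Theorem}\label{list} Let $n,m,m'$ be positive integers and $\tau\in k^\times$. The following are equivalent.
\begin{enumerate}
\item[i)] There is a Hopf algebra $H$ over $k$ with scaling constant $\tau$, and a twist $J$ for $H$, such that $\alpha$, $\delta$ and $\delta_J$ have orders $n$, $m$ and $m'$ respectively.
\item[ii)] $\tau^n=\tau^m=\tau^{m'}=1$.
\end{enumerate}\end{Theorem}

\begin{proof} Assume $i)$. Then $\tau^n=\alpha^n(\delta)=1$ and $\tau^m=\alpha(\delta^m)=1$. By Proposition \ref{invariant}, also $\tau^{m'}=\alpha(\delta_J^{m'})=1$.\\

\noindent Assume $ii)$, and let $\ell$ be the order of $\tau$. It divides $n$, $m$ and $m'$. Put $T=B(\ell,\ell,\tau)$ if $\ell>1$, and $T=k$ otherwise. By Lemma \ref{rankone}, $\alpha_T$ and $\delta_T$ have order $\ell$, and $\alpha_T(\delta_T)=\tau$. By Lemma \ref{standard}~$iii)$, the Hopf algebra $K_n^*$ has a modular character of order $n$ and trivial modular element. Consider
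\[H=T\otimes K_n^*\otimes K_m\otimes H_{m'}.\]
In each of the last three factors, either the modular character or the modular element is trivial. So Lemma \ref{standard}~$ii)$ shows that $H$ has scaling constant $\tau$. It also shows that $\alpha$ has order $\mathrm{lcm}(\ell,n)=n$ and that $\delta$ has order $\mathrm{lcm}(\ell,m)=m$.\\

\noindent Twisting can be undone by (A4), so $H_m$ is a twist of $K_m$. Twisting the last two factors of $H$, we therefore find a $J$ with
\[H^J=T\otimes K_n^*\otimes H_m\otimes K_{m'}.\]
Then $\delta_J$ has order $\mathrm{lcm}(\ell,m')=m'$.\end{proof}

\noindent In the unimodular case, any finite collection of orders occurs within a single twist class.

\begin{Cor} Let $\Sigma$ be a finite set of positive integers. There is a bi-unimodular Hopf algebra which has, for each $m\in\Sigma$, a twist with a modular element of order $m$.\end{Cor}

\begin{proof} Take the tensor product of the $H_m$ with $m\in\Sigma$, and twist one factor.\end{proof}

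\subsection*{\qquad \textit{Two situations in which nothing changes}}

\noindent The dimensions in Theorem \ref{main} are multiples of $4$. In characteristic zero this is unavoidable.

\begin{Prop} Let $k$ be algebraically closed of characteristic zero. If $H$ is bi-unimodular and $4$ does not divide $\dim H$, then every twist of $H$ is bi-unimodular.\end{Prop}

\begin{proof} By (A3) we have $S^4=\iota$. By (A6) it follows that $S^2=\iota$, and then that $H$ is semisimple. Any twist $H^J$ is therefore semisimple. Again by (A6), its left invariant functional $\varphi_J$ does not vanish at $1$. The definition of $\delta_J$, with $h=1$, gives $\varphi_J(1)1=\varphi_J(1)\delta_J$.\end{proof}

\noindent Nor can a counterexample be reached by deforming the trivial twist continuously.

\begin{Prop} Let $k=\mathbb{C}$. The order of $\delta_J$ is a locally constant function on the set of twists for $H$, with the topology inherited from $H\otimes H$.\end{Prop}

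\begin{proof} The left invariant functionals on $H^J$ are the solutions of a linear system which depends continuously on $J$, and whose solution space always has dimension $1$. So the solution $\varphi_J$ with $\varphi_J(\Lambda)=1$ is continuous in $J$. Hence so is $\delta_J=(\varphi_J\otimes\iota)(J\Delta(\Lambda)J^{-1})$.\\

\noindent Put $N=\dim H$. By (A2) we have $\delta_J^N=1$. Thus left multiplication by $\delta_J$ is diagonalizable, with $N$-th roots of unity as eigenvalues. Its characteristic polynomial is continuous in $J$ and takes finitely many values, so it is locally constant. This polynomial determines the order of $\delta_J$.\end{proof}

\section{An example}

\noindent In characteristic zero, a Hopf algebra with $S^2=\iota$ is semisimple, and its twists are bi-unimodular. In positive characteristic, \cite{AEGN} shows that the class of cosemisimple Hopf algebras with $S^2=\iota$ is closed under twisting. Without cosemisimplicity, the modular element can change even if $S^2=\iota$ holds both before and after twisting.

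\begin{Prop} Let $k$ have characteristic $p>0$, and let $m>1$. There is a Hopf algebra $H$ over $k$ with a twist $K$ such that
\begin{enumerate}
\item[i)] $S^2=\iota$ on both $H$ and $K$,
\item[ii)] $H$ and $H^*$ are symmetric algebras,
\item[iii)] the modular character of $K^*$ has order $m$, and $K^*$ is not a symmetric algebra.
\end{enumerate}\end{Prop}

\begin{proof} Take $B=B(2m(p-1),p,1)$. As an algebra, this is
\[k[g,x]/(g^{2m(p-1)}-1,\;x^p).\]
By Lemma \ref{rankone}, $S^2=\iota$ on $B$, the character $\alpha_B$ is trivial, and $\delta_B=g^{1-p}$ has order $2m$. As in the proof of Theorem \ref{main}, the double $D$ of $B$ is unimodular, satisfies $S^2=\iota$, and has a modular element of order $2m$.\\

\noindent Put $H=H(D)$ and $K=K(D)$. They are quotients of $D\otimes D^{\cop}$ and $D\otimes D$, so $i)$ holds. By Proposition \ref{glue} and Lemma \ref{standard}~$iii)$, $H$ and $H^*$ are unimodular, while the modular character of $K^*$ has order $m$. Statements $ii)$ and $iii)$ now follow from (A7).\end{proof}

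\noindent \emph{Remark:} Here $K^*$ is a cocycle deformation of $H^*$. So the property of being a symmetric algebra is not preserved by cocycle deformation, even among involutory Hopf algebras with a symmetric dual.

\section{Appendix}

\subsection*{\qquad \textit{Integrals}}

\begin{itemize}
\item[(A1)] The integrals $\Lambda$ and $\varphi$ exist and are unique up to scalars, and the bilinear form $(h,h')\mapsto\varphi(hh')$ is non-degenerate. In particular $\varphi(\Lambda)\neq0$. The antipode is bijective, the modular element exists and is group-like, and $\varphi(S(h))=\varphi(h\delta)$ for all $h$. See \cite{VD}.
\item[(A2)] A Hopf algebra is free as a module over any Hopf subalgebra. In particular, the order of a group-like element divides the dimension. See \cite{NZ}.
\item[(A3)] If $H$ is unimodular, then Radford's formula \cite{Rad1} for $S^4$ reduces to conjugation by the modular element. So a unimodular $H$ satisfies $S^4=\iota$ if and only if $\delta$ is central.
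\end{itemize}

\subsection*{\qquad \textit{Twists and doubles}}

\begin{itemize}
\item[(A4)] If $J=\sum_ia_i\otimes b_i$ is a twist for $H$, then $Q=\sum_ia_iS(b_i)$ is invertible, and $H^J$ has antipode $h\mapsto QS(h)Q^{-1}$. The element $J^{-1}$ is a twist for $H^J$ which gives back $H$. If $(D,R)$ is quasitriangular, then $R$ is a twist for $D$ and $D^R=D^{\cop}$. See Chapter 2 of \cite{Maj}. The dual of $H^J$ is the deformation of $H^*$ by the cocycle corresponding to $J$, and the two duals are connected by a bi-Galois object \cite{Sch}.
\item[(A5)] The Drinfeld double $D(H)$ is quasitriangular. As a coalgebra it is $H^{*\,\cop}\otimes H$, and its unit is $\varepsilon\otimes1$. The two tensor factors are Hopf subalgebras which generate it. Its group of group-like elements is the direct product of those of $H^*$ and $H$. It is unimodular. See \cite{Rad2}. For every twist $J$, the double $D(H^J)$ is isomorphic to a twist of $D(H)$; see \cite{MO}.
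\end{itemize}

\subsection*{\qquad \textit{Semisimple and symmetric Hopf algebras}}

\begin{itemize}
\item[(A6)] Let $k$ be algebraically closed of characteristic zero. Then $H$ is semisimple if and only if $\varphi(1)\neq0$, if and only if $S^2=\iota$; see \cite{LR1,LR2}. If $H$ is unimodular and $S^2$ has order $2$, then $4$ divides $\dim H$; see Proposition 2.1 of \cite{Ng}.
\item[(A7)] A Hopf algebra is a symmetric algebra if and only if it is unimodular and $S^2$ is an inner automorphism. See \cite{OS}.
\end{itemize}

\end{document}
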